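# A DIRECT CONSTRUCTION OF AFFINE MARKOV PROCESSES AS STRONG SOLUTIONS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Dawson and Li that constructs affine processes from stochastic equations with non-Lipschitz coefficients and jumps. The unknown in the coefficients is frozen until it has moved by a fixed amount. The resulting approximations are nonnegative and their freezing error is bounded by a constant. One supermartingale then shows both that they converge and that the solution is unique. No moment bounds for the approximations and no weak solutions are needed, and the coefficients may be random and unbounded. The catalytic construction and the fluctuation limit theorems follow.

*AMS subject classifications.* Primary 60H20; secondary 60J80, 60J35.

*Key words and phrases.* Affine process, branching process with immigration, strong solution, pathwise uniqueness, catalytic branching, fluctuation limit.

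## 1. Introduction

A continuous state branching process with immigration (CBI-process) diffuses and jumps at rates determined by its current size. Dawson and Li [3] expressed this by the equation

$$
\begin{aligned}
x(t)=x(0)&+\int_0^t(b(s)+\beta(s)x(s))\,ds+\int_0^t\sqrt{2x(s)}\,\langle\sigma(s),dB(s)\rangle\\
&+\int_0^t\!\int_0^\infty\theta_0\xi\,N_0(ds,d\xi)+\int_0^t\!\int_0^{l(s)x(s-)}\!\!\int_0^\infty\theta_1\xi\,\tilde N_1(ds,du,d\xi).
\end{aligned}\tag{1.1}
$$

Here $B$ is an $r$-dimensional Brownian motion and $\theta_0,\theta_1\ge0$ are constants. The Poisson random measures $N_0$ and $N_1$ have intensities $ds\,m(d\xi)$ and $ds\,du\,\mu(d\xi)$, where $\int\xi\,m(d\xi)+\int(\xi\wedge\xi^2)\mu(d\xi)<\infty$. The three noises are independent. The coefficients $\sigma$, $\beta$, $b\ge0$ and $l\ge0$ are progressive processes with deterministic bounds on bounded time intervals.

The central theorem of [3] says that (1.1) has a pathwise unique nonnegative solution, and that adjoining a linear equation gives an affine Markov process on $\mathbb R_+\times\mathbb R$ as a strong solution (Theorems 5.1, 5.2 and 6.2 there). We prove these statements in full, together with their applications to catalytic processes (Theorems 6.3, 7.1 and 7.2 there). We do not treat the separate question of the regularity of affine semigroups, which was also studied in [3] and was settled in [10].

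The existence proof in [3] approximates the coefficients by simple processes and removes the small and large jumps. It then uses tightness and the Skorokhod representation, identifies the limiting integrals and restores the large jumps. For nonrandom coefficients, later proofs obtain a weak solution from a martingale problem, prove pathwise uniqueness and apply a Yamada–Watanabe theorem for equations with jumps; see [1, 7, 13, 14].

The work closest to ours is that of Zhao [17]. Following Yamada [15] and Deelstra and Delbaen [4], it constructs the solution as an $L^1$-limit of Euler schemes on deterministic grids; see also [12] for rates of convergence. On such grids the freezing error is small only in the mean, and the scheme can become negative. That approach therefore uses moment and increment estimates, the smoothing sequence of Yamada and Watanabe [16], a Gronwall-type argument and a further step to reach uniform convergence. Positivity and uniqueness are proved separately. Moreover, [17] assumes square-integrable jumps and allows only $b$ to be random, so it does not cover (1.1).

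Our proof has two steps. Proposition 2.1 shows that any two approximate solutions with freezing error at most $\varepsilon$ are uniformly close in probability. Proposition 2.2 constructs such approximate solutions. Since the error bound is deterministic, it can be built into the test function, for which we take

$$f''(z)=\frac{e^{-|z|}}{|z|+\varepsilon}.$$

The denominator absorbs the freezing error and the numerator controls the large jumps. Itô's formula then gives a supermartingale, with no error terms left to estimate.

The ingredients have precedents. Discretization at the times when a process has moved by a fixed amount comes from Bichteler [2] and Karandikar [9]. The use of $\int_{0+}dz/z=\infty$ in a second derivative is the idea of [16]. Test functions that blow up as a regularizing constant in a denominator tends to zero appear in Fang and Zhang [6]. Krylov [11] solved equations with random monotone coefficients by showing that approximations are Cauchy in probability. What we add is a scheme that preserves positivity and a test function matched to its error.

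NOTATION. We work on a filtered probability space $(\Omega,\mathscr F,\mathscr F_t,\mathbf P)$ with the usual hypotheses. Brownian motions and Poisson random measures are taken relative to $(\mathscr F_t)$, initial values are $\mathscr F_0$-measurable, and a tilde denotes compensation. In a stochastic integral, a progressive coefficient is understood through a predictable version equal to it $ds\,d\mathbf P$-a.e. We write $x_-(s)=x(s-)$, and "u.c.p." means uniformly on compact time intervals in probability. The space of càdlàg adapted processes is complete for this convergence. For basic stochastic calculus we refer to [8].

## 2. One-dimensional equations with random coefficients

In this section we solve an equation slightly more general than (1.1). Let $B$ be an $r$-dimensional Brownian motion. Let $N$ be a Poisson random measure on $(0,\infty)^3$ with intensity $ds\,du\,\mu(d\xi)$, where

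$$\kappa:=\int_0^\infty(\xi\wedge\xi^2)\,\mu(d\xi)<\infty.$$

Let $\beta$, $\sigma$ and $l$ be predictable processes with values in $\mathbb R$, $\mathbb R^r$ and $\mathbb R_+$. We assume only that a.s.

$$K(t):=\int_0^tk(s)\,ds<\infty\quad\text{for all }t,\qquad\text{where }k:=|\beta|+|\sigma|^2+2\kappa l.\tag{2.1}$$

For a nonnegative predictable process $h$ with locally bounded paths, set

$$I_t(h)=\int_0^t\beta(s)h(s)\,ds+\int_0^t\sqrt{2h(s)}\,\langle\sigma(s),dB(s)\rangle+\int_0^t\!\int_0^{l(s)h(s)}\!\!\int_0^\infty\xi\,\tilde N(ds,du,d\xi).\tag{2.2}$$

The last two terms are local martingales. Note that $I(h)$ has no negative jumps and that $I(0)=0$.

Let $A$ be any nonnegative, nondecreasing, càdlàg adapted process. A *solution* of

$$x=A+I(x_-)\tag{2.3}$$

is a nonnegative càdlàg adapted process satisfying this identity. Equation (1.1) is the case where

$$A(t)=x(0)+\int_0^tb(s)\,ds+\int_0^t\!\int_0^\infty\theta_0\xi\,N_0(ds,d\xi)$$

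and $N$ is the image of $N_1$ under $\xi\mapsto\theta_1\xi$. Whenever we take such an image, points sent to zero are discarded.

DEFINITION 2.1. Let $\varepsilon>0$. A nonnegative càdlàg adapted process $x$ is an *$\varepsilon$-solution* of (2.3) if $x=A+I(h)$ for a nonnegative predictable process $h$ satisfying

$$0\le x(s-)-h(s)\le\varepsilon,\qquad s>0.\tag{2.4}$$

Our test function is

$$f(z)=f_\varepsilon(z):=1+\int_0^{|z|}(|z|-y)\frac{e^{-y}}{y+\varepsilon}\,dy,\qquad z\in\mathbb R.$$

It is even, increasing in $|z|$ and of class $C^2$, with $f(0)=1$ and $f''(z)=e^{-|z|}/(|z|+\varepsilon)$. By monotone convergence,

$$\lim_{\varepsilon\to0}f_\varepsilon(\eta)=\infty\qquad\text{for every }\eta>0.\tag{2.5}$$

Write $H(z,\xi)=f(z+\xi)-f(z)-\xi f'(z)\ge0$.

LEMMA 2.1. *If $|w-z|\le\varepsilon$ and $w\xi\ge0$, then*

$$|wf'(z)|\le f(z),\qquad |w|f''(z)\le1,\qquad |w|H(z,\xi)\le2(|\xi|\wedge\xi^2).$$

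PROOF. For $z\ge0$ we have $(z+\varepsilon)f'(z)=f(z)-e^{-z}$, because both sides vanish at zero and have the same derivative. The first two inequalities now follow from $|w|\le|z|+\varepsilon$.

For the third we may assume $w,\xi>0$ by symmetry. Every $y\ge z$ satisfies $w\le z+\varepsilon\le|y|+\varepsilon$. Hence

$$wH(z,\xi)=\int_z^{z+\xi}(z+\xi-y)\,wf''(y)\,dy\le\xi\int_z^{z+\xi}e^{-|y|}\,dy\le\xi\,(\xi\wedge2).\qquad\square$$

PROPOSITION 2.1. *If $x_1$ and $x_2$ are $\varepsilon$-solutions of* (2.3)*, then for all $T,\eta,c>0$,*

$$\mathbf P\Big\{\sup_{t\le T}|x_2(t)-x_1(t)|>\eta\Big\}\le\mathbf P\{K(T)>c\}+\frac{e^c}{f_\varepsilon(\eta)}.\tag{2.6}$$

PROOF. Write $x_i=A+I(h_i)$, $\zeta=x_2-x_1$ and $w=h_2-h_1$. Then $\zeta(0)=0$, and $|w-\zeta_-|\le\varepsilon$ by (2.4). The process $\zeta=I(h_2)-I(h_1)$ has jumps of size $\xi\operatorname{sgn}w$ at rate $l|w|\mu(d\xi)$. By Itô's formula, $f(\zeta(t))-\int_0^tG(s)\,ds$ is a local martingale, where

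$$G=\beta wf'(\zeta_-)+|\sigma|^2\big(\sqrt{h_2}-\sqrt{h_1}\big)^2f''(\zeta_-)+l|w|\int_0^\infty H(\zeta_-,\xi\operatorname{sgn}w)\,\mu(d\xi).$$

Since $(\sqrt{h_2}-\sqrt{h_1})^2\le|w|$ and $f\ge1$, Lemma 2.1 gives

$$|G|\le|\beta|f(\zeta_-)+|\sigma|^2+2\kappa l\le kf(\zeta_-).$$

(These bounds also justify compensating the jumps in Itô's formula.) Thus $e^{-K}f(\zeta)$ is a nonnegative local supermartingale starting from $1$, and so it is a supermartingale.

If $K(T)\le c$ and $\sup_{t\le T}|\zeta(t)|>\eta$, this supermartingale reaches the level $e^{-c}f_\varepsilon(\eta)$. The maximal inequality gives (2.6). $\square$

THEOREM 2.1. *Equation* (2.3) *has at most one solution, up to indistinguishability. Suppose further that $|\beta|\le\bar\beta$ for a deterministic nondecreasing function $\bar\beta$. If $x_1$ and $x_2$ solve* (2.3) *for processes $A_1$ and $A_2$ having the same increments, then*

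$$\mathbf E|x_2(t)-x_1(t)|\le e^{t\bar\beta(t)}\,\mathbf E|x_2(0)-x_1(0)|.\tag{2.7}$$

PROOF. A solution is an $\varepsilon$-solution for every $\varepsilon$. By (2.5), uniqueness follows on letting $\varepsilon\to0$ and then $c\to\infty$ in (2.6).

For (2.7), let $\zeta=x_2-x_1$. We may assume $\mathbf E|\zeta(0)|<\infty$. Put $\tau=\inf\{t\ge0:\zeta(0)\zeta(t)\le0\}$. The jump of $\zeta$ at time $s$ is nonnegative if $\zeta(s-)\ge0$ and nonpositive if $\zeta(s-)\le0$. Therefore $\zeta(\tau)=0$ on $\{\tau<\infty\}$.

The process equal to $x_1$ up to $\tau$ and to $x_2$ afterwards then solves the same equation as $x_1$. By uniqueness, $\zeta$ vanishes after $\tau$, so $|\zeta|=\zeta\operatorname{sgn}\zeta(0)$. It follows that $|\zeta(t)|\exp\{-\int_0^t\beta(s)\,ds\}$ is a nonnegative local martingale. Its mean is at most $\mathbf E|\zeta(0)|$, which gives (2.7). $\square$

PROPOSITION 2.2. *Equation* (2.3) *has an $\varepsilon$-solution for every $\varepsilon>0$.*

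PROOF. Let $\delta=\varepsilon/2$, $\tau_0=0$ and $x(0)=A(0)$. Suppose $x\ge0$ and $h$ have been defined up to the stopping time $\tau_n$. If $\tau_n=\infty$, put $\tau_{n+1}=\infty$. Otherwise continue $x=A+I(h)$ with the frozen value

$$h(s)=(x(\tau_n)-\delta)\vee0,\qquad s>\tau_n,$$

up to and including the time

$$\tau_{n+1}=\inf\{t>\tau_n:|x(t)-x(\tau_n)|\ge\delta\}.$$

This is an explicit definition, and $h$ is adapted and left continuous. By right continuity,

$$|x(\tau_{n+1})-x(\tau_n)|\ge\delta\qquad\text{on }\{\tau_{n+1}<\infty\}.\tag{2.8}$$

For $\tau_n<s\le\tau_{n+1}$ we have $|x(s-)-x(\tau_n)|\le\delta$. If $x(\tau_n)\ge\delta$, this is exactly (2.4). If $x(\tau_n)<\delta$, then $h=0$ on this interval, so $x$ is nondecreasing there and (2.4) holds again. In both cases $x(s)\ge x(s-)\ge h(s)\ge0$, since there are no negative jumps.

It remains to show that $\tau_\infty:=\lim_n\tau_n$ is a.s. infinite. Fix $c>0$ and put

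$$\rho=\inf\{t\ge0:t+A(t)\ge c\},\qquad Z=c+x-A=c+I(h).$$

For $0<s\le\rho\wedge\tau_n$ we have $A(s-)\le c$, and hence

$$Z(s)\ge Z(s-)\ge x(s-)\ge h(s)\ge0.$$

On this interval the drift of $Y:=e^{-K}Z$ is $e^{-K}(\beta h-kZ_-)\le0$. So $Y$ stopped at $\rho\wedge\tau_n$ is a nonnegative supermartingale starting from $c$. By optional sampling, $(Y(\rho\wedge\tau_n))_{n\ge0}$ is a nonnegative supermartingale, and it has a finite limit a.s.

On $\{\tau_\infty<\rho\}$ the monotone sequences $K(\tau_n)$ and $A(\tau_n)$ also have finite limits. Then $x(\tau_n)$ converges, contrary to (2.8). Thus $\tau_\infty\ge\rho$ a.s. Finally, $\rho\to\infty$ as $c\to\infty$. $\square$

To pass to the limit we need only the usual continuity of stochastic integrals, whose proof we recall.

LEMMA 2.2. *If $h_n$ and $h$ are as in* (2.2) *and $h_n\to h$ u.c.p., then $I(h_n)\to I(h)$ u.c.p.*

PROOF. Fix $\delta>0$, and let $\rho_n$ be the first time at which $\int_0^tk|h_n-h|\,ds$ reaches $\delta$. Consider $I(h_n)-I(h)$ stopped at $\rho_n$. Its drift and its compensated jumps with $\xi>1$ have together an expected total variation of at most $\delta$. The rest is a martingale with second moment at most $2\delta$. By the inequalities of Doob and Markov,

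$$\mathbf P\Big\{\sup_{t\le T}|I_t(h_n)-I_t(h)|>\eta\Big\}\le\mathbf P\{\rho_n\le T\}+\frac{\delta+2\sqrt{2\delta}}{\eta}.$$

Let $n\to\infty$ and then $\delta\to0$. $\square$

THEOREM 2.2. *Equation* (2.3)*, and in particular* (1.1)*, has a solution on the given probability space. It is strong, that is, adapted to the usual augmentation of the filtration generated by $A$, the coefficients and the noises.*

PROOF. Let $x_n=A+I(h_n)$ be the $(1/n)$-solution from Proposition 2.2. For $n'\ge n$, the process $x_{n'}$ is also a $(1/n)$-solution. By (2.5) and (2.6), the sequence $(x_n)$ is u.c.p. Cauchy. Its limit $x$ is nonnegative, càdlàg and adapted. By (2.4) we have $h_n\to x_-$ u.c.p., so Lemma 2.2 gives $x=A+I(x_-)$.

The construction of $x_n$ uses only $A$, the coefficients and the noises. Hence each $x_n$, and therefore $x$, is adapted to the stated filtration. $\square$

## 3. Constructions of affine and catalytic processes

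In this section we apply Theorems 2.1 and 2.2 to the two systems of [3]. Let $D=\mathbb R_+\times\mathbb R$. Fix real constants $b_1\ge0$, $b_2$, $\beta_{11}$, $\beta_{21}$, $\beta_{22}$, $\sigma_0$ and a real $2\times2$ matrix $(\sigma_{ij})$. Put $a=\sigma_0^2$ and $(\alpha_{ij})=(\sigma_{ij})(\sigma_{ij})^{\mathsf T}$. Let $m$ and $\mu$ now be measures on $D\setminus\{0\}$ with

$$\int_D(\xi_1+|\xi_2|\wedge\xi_2^2)\,m(d\xi)+\int_D(\xi_1\wedge\xi_1^2+|\xi_2|\wedge\xi_2^2)\,\mu(d\xi)<\infty.$$

This describes all the admissible parameters of [3], Definition 6.1.

Take independent noises $B=(B_0,B_1,B_2)$, $N_0$ and $N_1$. Here $B$ is a Brownian motion, and $N_0$ and $N_1$ are Poisson random measures with intensities $ds\,m(d\xi)$ and $ds\,du\,\mu(d\xi)$. For $(x(0),z(0))\in D$ consider

$$
\begin{aligned}
x(t)=x(0)&+\int_0^t(b_1+\beta_{11}x(s))\,ds+\sum_{j=1}^2\int_0^t\sigma_{1j}\sqrt{2x(s)}\,dB_j(s)\\
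&+\int_0^t\!\int_D\xi_1N_0(ds,d\xi)+\int_0^t\!\int_0^{x(s-)}\!\!\int_D\xi_1\tilde N_1(ds,du,d\xi),
\end{aligned}\tag{3.1}
$$

$$
\begin{aligned}
z(t)=z(0)&+\int_0^t(b_2+\beta_{21}x(s)+\beta_{22}z(s))\,ds+\sqrt2\int_0^t\langle v(s),dB(s)\rangle\\
&+\int_0^t\!\int_D\xi_2\tilde N_0(ds,d\xi)+\int_0^t\!\int_0^{x(s-)}\!\!\int_D\xi_2\tilde N_1(ds,du,d\xi),
\end{aligned}\tag{3.2}
$$

where $v=(\sigma_0,\sigma_{21}\sqrt{x_-},\sigma_{22}\sqrt{x_-})$.

We recall the affine semigroup with these parameters. On $U=\{u\in\mathbb C^2:\operatorname{Re}u_1\le0,\ \operatorname{Re}u_2=0\}$ define

$$
\begin{aligned}
F(u)&=b_1u_1+b_2u_2+au_2^2+\int_D(e^{\langle u,\xi\rangle}-1-u_2\xi_2)\,m(d\xi),\\
R(u)&=\beta_{11}u_1+\beta_{21}u_2+\sum_{i,j=1}^2\alpha_{ij}u_iu_j+\int_D(e^{\langle u,\xi\rangle}-1-\langle u,\xi\rangle)\,\mu(d\xi).
\end{aligned}
$$

By Duffie, Filipović and Schachermayer [5], Theorem 2.7, there is a regular affine Feller semigroup $(P(t))_{t\ge0}$ such that

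$$\int_De^{\langle u,\xi\rangle}P(t,p,d\xi)=\exp\{\langle p,\psi(t,u)\rangle+\phi(t,u)\},\qquad p\in D,\ u\in U,\tag{3.3}$$

where $\psi$ takes values in $U$ and

$$\partial_t\psi=(R(\psi),\beta_{22}\psi_2),\qquad\partial_t\phi=F(\psi),\qquad\psi(0,u)=u,\qquad\phi(0,u)=0.\tag{3.4}$$

This result is also quoted in [3]. We use it only to identify the law of the solution after it has been constructed.

THEOREM 3.1. *The system* (3.1)–(3.2) *has a pathwise unique strong solution $X=(x,z)$. It is a strong Markov process with the affine semigroup* (3.3)*. For $g\in C_b^2(D)$, the process $g(X(t))-\int_0^t\mathcal Lg(X(s))\,ds$ is a local martingale, where the generator $\mathcal L$ is given by*

$$
\begin{aligned}
\mathcal Lg(p)={}&p_1\sum_{i,j=1}^2\alpha_{ij}g''_{ij}(p)+ag''_{22}(p)+(b_1+\beta_{11}p_1)g_1'(p)+(b_2+\beta_{21}p_1+\beta_{22}p_2)g_2'(p)\\
&+\int_D[g(p+\xi)-g(p)-\xi_2g_2'(p)]\,m(d\xi)\\
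&+p_1\int_D[g(p+\xi)-g(p)-\langle\xi,\nabla g(p)\rangle]\,\mu(d\xi).
\end{aligned}
$$

PROOF. Equation (3.1) has the form (2.3), with $N$ the image of $N_1$ under $\xi\mapsto\xi_1$. So it has a unique strong solution $x$. Equation (3.2) then reads $z(t)=W(t)+\beta_{22}\int_0^tz(s)\,ds$ for a known càdlàg process $W$. Path by path, its unique solution is

$$z(t)=(SW)(t):=W(t)+\beta_{22}\int_0^te^{\beta_{22}(t-s)}W(s)\,ds.\tag{3.5}$$

The assertion about $\mathcal L$ is Itô's formula.

Fix $t\ge0$ and $u\in U$. For $s\le t$ put $g_s(p)=\exp\{\langle p,\psi(t-s,u)\rangle+\phi(t-s,u)\}$. Then $|g_s|\le1$ on $D$. With $\psi=\psi(t-s,u)$, equation (3.4) gives

$$\mathcal Lg_s(p)=[F(\psi)+p_1R(\psi)+\beta_{22}p_2\psi_2]\,g_s(p)=-\partial_sg_s(p).$$

By Itô's formula, $g_s(X(s))$ is a bounded martingale, so

$$\mathbf E[e^{\langle u,X(t)\rangle}\mid\mathscr F_s]=g_s(X(s)).$$

Thus $X$ is a Markov process with semigroup (3.3). It is strong Markov because it is right continuous and the semigroup is Feller. $\square$

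From now on assume $\int_D|\xi_2|\,m(d\xi)<\infty$, and write $\xi_2^\pm=(\pm\xi_2)\vee0$. For a constant $l_0\ge0$, the reactant with catalyst $x$ is defined by

$$
\begin{aligned}
y(t)=y(0)&+\int_0^t\big[b_2+(\beta_{21}x(s)+\beta_{22})y(s)\big]\,ds+\int_0^t\sqrt{2y(s)}\,\langle v(s),dB(s)\rangle\\
&+\int_0^t\!\int_D\xi_2^+N_0(ds,d\xi)+\int_0^t\!\int_0^{l_0x(s-)y(s-)}\!\!\int_D\xi_2^+\tilde N_1(ds,du,d\xi).
\end{aligned}\tag{3.6}
$$

THEOREM 3.2. *If $b_2\ge0$ and $y(0)\ge0$, then the system formed by* (3.1) *and* (3.6) *has a pathwise unique nonnegative strong solution.*

PROOF. Equation (3.6) is (2.3) with $N$ the image of $N_1$ under $\xi\mapsto\xi_2^+$ and

$$A(t)=y(0)+b_2t+\int_0^t\!\int_D\xi_2^+N_0(ds,d\xi),\qquad\beta=\beta_{21}x_-+\beta_{22},\qquad\sigma=v,\qquad l=l_0x_-.$$

Condition (2.1) holds because $x$ is càdlàg. $\square$

## 4. Fluctuation limits

In this section we recover the affine process from reactants of high density. Assume $\beta_{22}<0$ and let $1\le\gamma_n\to\infty$. Choose any decompositions

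$$b_2=b_2^+-b_2^-,\qquad\beta_{21}=\beta_{21}^+-\beta_{21}^-,\qquad\sigma_0=\sigma_0^+-\sigma_0^-,\qquad\sigma_{2j}=\sigma_{2j}^+-\sigma_{2j}^-.$$

Let $x$ solve (3.1). Let $I^\pm$ be the map (2.2) with $N$ the image of $N_1$ under $\xi\mapsto\xi_2^\pm$ and

$$\beta=b_2^\pm+\beta_{21}^\pm x_-,\qquad\sigma=(\sigma_0^\pm,\sigma_{21}^\pm\sqrt{x_-},\sigma_{22}^\pm\sqrt{x_-}),\qquad l=x_-.$$

Put $M^\pm(t)=\int_0^t\int_D\xi_2^\pm\tilde N_0(ds,d\xi)$. In this notation the reactant equations (7.11) and (7.12) of [3] are

$$y_n^\pm(t)=y_n^\pm(0)+\beta_{22}\int_0^t(y_n^\pm(s)-\gamma_n)\,ds+M^\pm(t)+I_t^\pm\big(\gamma_n^{-1}(y_n^\pm)_-\big),\tag{4.1}$$

with $y_n^\pm(0)\ge0$. For large $n$ we have $-\beta_{22}\gamma_n\ge\int_D|\xi_2|\,m(d\xi)$, so $M^\pm(t)-\beta_{22}\gamma_nt$ is nondecreasing. Then (4.1) has the form (2.3) and has a unique solution. Set $z_n^\pm=y_n^\pm-\gamma_n$.

THEOREM 4.1. *Suppose that $z_n^\pm(0)\to z^\pm(0)$ in probability. Then $z_n^\pm$ converges u.c.p. to the solution of*

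$$z^\pm(t)=z^\pm(0)+\beta_{22}\int_0^tz^\pm(s)\,ds+M^\pm(t)+I_t^\pm(1).\tag{4.2}$$

*Consequently $y_n^+-y_n^-$ converges u.c.p. to the solution of* (3.2) *with $z(0)=z^+(0)-z^-(0)$.*

PROOF. We treat each sign separately and omit it from the notation. Put

$$\tau_n=\inf\{t\ge0:|z_n(t)|\ge\sqrt{\gamma_n}\},\qquad h_n(s)=1+\gamma_n^{-1}z_n(s-)\mathbf 1_{\{0<s\le\tau_n\}}.$$

Then $|h_n-1|\le\gamma_n^{-1/2}\le1$. The map $S$ in (3.5) is continuous for locally uniform convergence, so Lemma 2.2 gives

$$\hat z_n:=S\big(z_n(0)+M+I(h_n)\big)\longrightarrow S\big(z(0)+M+I(1)\big)=z\qquad\text{u.c.p.}$$

On $(0,\tau_n]$ we have $h_n=\gamma_n^{-1}(y_n)_-$. By (4.1), it follows that $z_n=\hat z_n$ on $[0,\tau_n]$. Hence, for every $T$,

$$\mathbf P\{\tau_n\le T\}\le\mathbf P\Big\{\sup_{t\le T}|\hat z_n(t)|\ge\sqrt{\gamma_n}\Big\}\longrightarrow0,$$

and so $z_n\to z$ u.c.p.

Finally, $y_n^+-y_n^-=z_n^+-z_n^-$, and subtracting the two equations (4.2) gives (3.2). $\square$

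Convergence u.c.p. implies convergence in probability in the Skorokhod topology. The first assertion of Theorem 4.1, for the plus sign, therefore contains Theorem 7.1 of [3], and the second contains Theorem 7.2. The $L^1$-convergence of initial values assumed there is not needed.
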